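\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{Main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Sha}{\mathrm{III}}

\title{A Short Proof of Tran's Formula for the $S$-Class Number of an Algebraic Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tran expressed the $S$-class number of a torus over a number field through the cohomology of its character module, using Artin--Verdier duality and the Poitou--Tate sequence. We give a short proof whose only duality theorem is that of Nakayama and Tate for finite groups.
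\end{abstract}

\section{Introduction}

Fix a number field $K$, a finite set $S$ of places of $K$ that includes the archimedean ones, and a $K$-torus $T$ with character group $\hat T$. Put $U=\Spec O_{K,S}$, with generic point $j:\Spec K\to U$. The inertia group at a finite place $v$ is denoted by $I_v$, the absolute Galois group of the residue field by $\hat\Z$, and the order of a finite group $A$ by $[A]$. Set
\[
\Sha^1(T)=\ker\Big(H^1(K,T)\to\prod_{v}H^1(K_v,T)\Big).
\]
The subject of this paper is the following formula of Tran \cite{Tra16} for the $S$-class number $h_{T,S}$.

\begin{Main}[Tran]
Write $\Psi^1$ for the pull-back map $H^1_{et}(U,j_*\hat T)\to\prod_{v\in S}H^1(K_v,\hat T)$. Then
\begin{equation}\label{main}
h_{T,S}=\frac{[\Ext^1_U(j_*\hat T,\Gm)]\,[H^1(K,\hat T)]}
{[\ker\Psi^1]\,[\Sha^1(T)]\,\prod_{v\in S}[H^1(K_v,T)]\,
\prod_{v\notin S}[H^0(\hat\Z,H^1(I_v,\hat T))]}.
\end{equation}
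\end{Main}

Class numbers of tori were introduced by Ono \cite{Ono61}. Shyr \cite{Shy77} determined how they change under isogeny, and Ono \cite{Ono87}, Katayama \cite{Kat91} and Morishita \cite{Mor91} computed them for tori attached to field extensions. Tran derives formulas of these four authors from \eqref{main}. Hung and Yu \cite{HY23} have since treated multinorm-one tori by idelic methods. For an arbitrary torus, the only proof of \eqref{main} that we know is Tran's.

That proof applies $\Ext_U(j_*\hat T,-)$ to the divisor sequence of $U$, and must then find the order of the kernel of a certain map on $H^1(K,T)$. It does so by way of the cokernel, which lies in $\Ext^2_U(j_*\hat T,\Gm)$. This brings in $\Sha^2(T)$, cohomology with compact support, Artin--Verdier duality for $\Z$-constructible sheaves, and a comparison of that duality with the Poitou--Tate sequence in degree two \cite[Lemmas 4.1 and 4.3]{Tra16}.

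We show that all of this can be omitted. The kernel in question is a Selmer group for $T$, and $\ker\Psi^1$ is its dual Selmer group. Their orders are therefore related by one exact sequence of finite groups in degree one. Moreover, the argument can be carried out in a finite splitting field of $T$, so that local and global duality are needed only for finite Galois groups. This also removes the profinite completions of \cite[\S3]{Tra16}. The finiteness of $\Ext^1_U(j_*\hat T,\Gm)$, which is proved in \cite[\S2]{Tra16} by Artin induction and Artin--Verdier duality, comes out of the count.

Two ideas are taken from \cite{Tra16}: starting from the divisor sequence, and obtaining the local factors by dualizing inflation--restriction. No result of that paper is assumed. The comparison of a Selmer group with its dual is modelled on the Greenberg--Wiles formula for finite Galois modules (\cite{Wil95}, \cite[8.7.9]{NSW08}); the version for tori that we need is proved below.

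Section 2 fixes notation and states the duality theorem. Section 3 contains the computation at one finite place, and Section 4 proves \eqref{main}.

\section{Preliminaries}

\subsection{Algebraic Tori}

Choose a finite Galois extension $L/K$ that splits $T$, with group $G$. Extend each place $v$ of $K$ to $\bar K$. Let $w$ be the resulting place of $L$, and $D_w\subset G$ its decomposition group. For finite $v$, let $I_w\subset D_w$ be the inertia group and put $\Gamma_w=D_w/I_w$. We also write $v$ for the valuation with $v(K^*)=\Z$ and for its extensions to $\bar K$ and $L_w$.

We have $T(K_v)=\Hom_{D_w}(\hat T,L_w^*)$. For finite $v$, the maximal compact subgroup is
\[
T_v^c=\{t\in T(K_v): v(t(\chi))=0\text{ for all }\chi\in\hat T^{D_w}\}.
\]
The $S$-class group is the quotient of the adelic points of $T$ by $T(K)$ and $\prod_{v\in S}T(K_v)\times\prod_{v\notin S}T_v^c$. It is finite \cite{Ono61}, and its order is
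\begin{equation}\label{class}
h_{T,S}=\Big[\cok\Big(T(K)\to\bigoplus_{v\notin S}T(K_v)/T_v^c\Big)\Big].
\end{equation}

A \emph{lattice} is a module that is free of finite rank over $\Z$. If $H$ is a finite or profinite group, $N$ is an $H$-lattice and $A$ is a discrete $H$-module, then $H^1(H,\Hom(N,A))=\Ext^1_H(N,A)$. We view its elements as extensions $0\to A\to B\to N\to0$.

A profinite group has no nonzero continuous homomorphism to a lattice. By inflation--restriction, $H^1$ of a lattice can therefore be computed on any finite quotient through which the group acts. With Hilbert's Theorem 90, this gives
\begin{gather*}
H^1(K,\hat T)=H^1(G,\hat T),\qquad H^1(K,T)=\Ext^1_G(\hat T,L^*),\\
H^1(K_v,\hat T)=H^1(D_w,\hat T),\qquad H^1(K_v,T)=\Ext^1_{D_w}(\hat T,L_w^*),\\
H^0(\hat\Z,H^1(I_v,\hat T))=H^1(I_w,\hat T)^{\Gamma_w}.
\end{gather*}
The last group is finite, and it is zero when $v$ is unramified in $L$.

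\subsection{Nakayama--Tate Duality}

Let $J_L$ be the idele group of $L$ and $C_L=J_L/L^*$. Let $(H,A)$ be one of the pairs
\[
(G,C_L),\qquad (D_w,L_w^*),\qquad (\Gamma_w,\Z).
\]
Each has an invariant map $\inv:H^2(H,A)\to\Q/\Z$. For the first two it is the one from class field theory. For the third it is evaluation at Frobenius on $H^2(\Gamma_w,\Z)=\Hom(\Gamma_w,\Q/\Z)$. The construction of these maps \cite[VI.1, VII.11]{CF67} gives two compatibilities.
\begin{enumerate}
\item[(a)] For $y\in H^2(\Gamma_w,(L_w^{I_w})^*)$, the inflation of $y$ to $H^2(D_w,L_w^*)$ has the same invariant as $v_*y\in H^2(\Gamma_w,\Z)$.
\item[(b)] For $y\in H^2(G,J_L)$, the invariant of the image of $y$ in $H^2(G,C_L)$ is the sum of the local invariants of $y$.
\end{enumerate}

\begin{thm}[Nakayama--Tate]\label{NT}
For $(H,A)$ as above and any $H$-lattice $N$, there are perfect pairings of finite groups
\begin{align*}
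\hat H^0(H,\Hom(N,A))\times H^2(H,N)&\to\Q/\Z, & \langle t,x\rangle&=\inv(t_*x),\\
\Ext^1_H(N,A)\times H^1(H,N)&\to\Q/\Z, & \langle e,x\rangle&=\inv(\delta_ex).
\end{align*}
Here $\hat H^0$ denotes invariants modulo norms, and $\delta_e$ is the connecting map of the extension $e$.
\end{thm}

\begin{proof}
Up to sign these are the cup product pairings, and $A$ is a class module for the finite group $H$. See \cite[Theorem 3.1.5]{NSW08}; the first two cases are also \cite[Theorems 6.2 and 6.3]{PR94}.
\end{proof}

We write $A^D=\Hom(A,\Q/\Z)$, and $x_v$ for the localization of a global class $x$. The next statement is classical (see \cite{Tat66}), and we recall how it follows.

\begin{cor}\label{global}
The sequence
\[
0\to\Sha^1(T)\to H^1(K,T)\to\bigoplus_vH^1(K_v,T)\xrightarrow{\ \beta\ }H^1(K,\hat T)^D
\]
is exact, where $\beta((e_v)_v)$ is the character $x\mapsto\sum_v\langle e_v,x_v\rangle$.
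\end{cor}

\begin{proof}
Apply $\Hom(\hat T,-)$ to $0\to L^*\to J_L\to C_L\to0$ and take $H^1(G,-)$. The first term is $H^1(K,T)$. The second is $\bigoplus_vH^1(K_v,T)$, by Shapiro's lemma and the cohomological triviality of the units in unramified local extensions \cite[\S6.3]{PR94}. The third is $H^1(K,\hat T)^D$ by Theorem \ref{NT}. The formula for $\beta$ is (b).
\end{proof}

\section{Local Galois Cohomology}

In this section $v$ is a finite place, and we abbreviate $D_w,I_w,\Gamma_w$ to $D,I,\Gamma$. The valuation $v$ maps $(L_w^I)^*$ onto $\Z$, and $[I]\cdot v$ maps $L_w^*$ onto $\Z$. Taking $I$-invariants and then applying $v$ defines homomorphisms
\[
\theta_v^0:T(K_v)\to\Hom_\Gamma(\hat T^I,\Z),\qquad
\theta_v^1:H^1(K_v,T)\to\Ext^1_\Gamma(\hat T^I,\Z).
\]
Explicitly, $\theta_v^0(t)$ is the restriction of $v\circ t$ to $\hat T^I$. If $e$ is an extension $0\to L_w^*\to B\to\hat T\to0$, then $0\to(L_w^I)^*\to B^I\to\hat T^I\to0$ is exact by Hilbert's Theorem 90, and $\theta_v^1(e)$ is its push-out along $v$.

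Let
\[
W_v=\ker\big(H^1(K_v,\hat T)\to H^1(I_v,\hat T)\big)
\]
be the group of unramified classes, and let $W_v^\perp\subset H^1(K_v,T)$ be its annihilator. The following proposition takes the place of \cite[Proposition 3.2]{Tra16}.

\begin{prop}\label{local}
We have
\begin{enumerate}
\item $\ker\theta_v^0=T_v^c$;
\item $\ker\theta_v^1=W_v^\perp$;
\item $[\cok\theta_v^0]\,[W_v^\perp]=[H^0(\hat\Z,H^1(I_v,\hat T))]$.
\end{enumerate}
\end{prop}

\begin{proof}
1. A $\Gamma$-invariant form $\lambda:\hat T^I\to\Z$ satisfies $[\Gamma]\lambda(\chi)=\lambda(\sum_{\gamma\in\Gamma}\gamma\chi)$. So it is zero as soon as it vanishes on $\hat T^D$. Apply this to $\lambda=\theta_v^0(t)$.

2. Consider the inflation--restriction sequence
\begin{equation}\label{infres}
0\to H^1(\Gamma,\hat T^I)\xrightarrow{\Inf^1}H^1(D,\hat T)\to H^1(I,\hat T)^\Gamma
\to H^2(\Gamma,\hat T^I)\xrightarrow{\Inf^2}H^2(D,\hat T).
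\end{equation}
Inflation commutes with maps of coefficients and with connecting maps. Hence (a) gives, for $r=0,1$,
\begin{equation}\label{adjoint}
\langle e,\Inf^{2-r}x\rangle=\langle\theta_v^r(e),x\rangle
\qquad\big(e\in H^r(K_v,T),\ x\in H^{2-r}(\Gamma,\hat T^I)\big).
\end{equation}
Take $r=1$. The image of $\Inf^1$ is $W_v$ and the pairing on the right is perfect, so $\ker\theta_v^1=W_v^\perp$.

3. We first check that $\theta_v^0$ maps the $D$-norms onto the $\Gamma$-norms. For $f\in\Hom(\hat T,L_w^*)$, let $\lambda_f\in\Hom(\hat T^I,\Z)$ be the restriction of $[I]\cdot v\circ f$. For $\chi\in\hat T^I$,
\[
\theta_v^0(N_Df)(\chi)=\sum_{\sigma\in D}v(f(\sigma^{-1}\chi))
=\sum_{\gamma\in\Gamma}\lambda_f(\gamma^{-1}\chi)=(N_\Gamma\lambda_f)(\chi).
\]
Every element of $\Hom(\hat T^I,\Z)$ is some $\lambda_f$, because $\hat T/\hat T^I$ is torsion free and $[I]\cdot v$ maps onto $\Z$.

Thus $\theta_v^0$ induces a map $\hat H^0(D,\Hom(\hat T,L_w^*))\to\hat H^0(\Gamma,\Hom(\hat T^I,\Z))$ with the same cokernel. By \eqref{adjoint} and Theorem \ref{NT}, this map is the transpose of $\Inf^2$. Therefore $[\cok\theta_v^0]=[\ker\Inf^2]$. We also have $[W_v^\perp]=[\cok\Inf^1]$. By \eqref{infres}, the product of these two numbers is $[H^1(I,\hat T)^\Gamma]$.
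\end{proof}

\section{Proof of the Main Theorem}

For $v\notin S$, let $W_v$ be as in Section 3. For $v\in S$, put instead $W_v=0$, so that $W_v^\perp=H^1(K_v,T)$. All the groups $W_v^\perp$ are finite. By Proposition \ref{local}(3), both $W_v^\perp$ and $\cok\theta_v^0$ vanish when $v\notin S$ is unramified in $L$. Define the Selmer groups
\begin{align*}
\Sel(T)&=\{\xi\in H^1(K,T):\xi_v\in W_v^\perp\text{ for all }v\},\\
\Sel(\hat T)&=\{x\in H^1(K,\hat T):x_v\in W_v\text{ for all }v\}.
\end{align*}

\begin{lemma}\label{selmer}
There is an exact sequence of finite groups
\[
0\to\Sha^1(T)\to\Sel(T)\to\bigoplus_vW_v^\perp\xrightarrow{\ \beta\ }H^1(K,\hat T)^D\to\Sel(\hat T)^D\to0.
\]
\end{lemma}

\begin{proof}
Exactness at the first three terms is Corollary \ref{global}. A class $x\in H^1(K,\hat T)$ is killed by $\beta(\bigoplus_vW_v^\perp)$ if and only if $x_v\in(W_v^\perp)^\perp=W_v$ for every $v$, that is, $x\in\Sel(\hat T)$. Since $H^1(K,\hat T)$ is finite, this gives exactness at the last two terms.

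It remains to recall why $\Sha^1(T)$ is finite. The Tate cohomology sequence in the proof of Corollary \ref{global} makes it a quotient of $\hat H^0(G,\Hom(\hat T,C_L))$, which is finite by Theorem \ref{NT}.
\end{proof}

The next lemma expresses the two \'etale terms of \eqref{main} through these Selmer groups. It uses three general facts about sheaves on $U$. Let $i_v$ be the inclusion of the closed point $v$.
\begin{enumerate}
\item[(i)] For a discrete $G_K$-module $A$, the stalk of $R^qj_*A$ over $v$ is $H^q(I_v,A)$. The generic stalk is $A$ for $q=0$ and is zero for $q>0$ \cite[III.1.15]{Mil80}.
\item[(ii)] The valuations give an exact sequence $0\to\Gm\to j_*\Gm\to\bigoplus_{v\notin S}i_{v*}\Z\to0$ \cite[II.3.9]{Mil80}.
\item[(iii)] The functors $\Ext^r_U(j_*\hat T,-)$ commute with direct sums. Indeed, $j_*\hat T$ is a constructible sheaf of $\Z$-modules. So it has a left resolution by the free abelian sheaves on \'etale $U$-schemes $V$ of finite type, and each $H^q_{et}(V,-)$ commutes with direct sums \cite[IX.2, VII.3.3]{SGA4}.
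\end{enumerate}

\begin{lemma}\label{etale}
We have $\ker\Psi^1\simeq\Sel(\hat T)$, and there is an exact sequence
\begin{equation}\label{ext}
T(K)\xrightarrow{(\theta_v^0)}\bigoplus_{v\notin S}\Hom_{\Gamma_w}(\hat T^{I_w},\Z)
\to\Ext^1_U(j_*\hat T,\Gm)\to\Sel(T)\to0.
\end{equation}
\end{lemma}

\begin{proof}
The Leray sequence for $j$ begins
\[
0\to H^1_{et}(U,j_*\hat T)\to H^1(K,\hat T)\to H^0_{et}(U,R^1j_*\hat T).
\]
By (i), it identifies $H^1_{et}(U,j_*\hat T)$ with the group of classes $x$ such that $x_v\in W_v$ for all $v\notin S$. Such a class lies in $\ker\Psi^1$ exactly when $x_v=0$ for all $v\in S$. This proves the first assertion.

Now apply $\Ext_U(j_*\hat T,-)$ to (ii). For $r=0,1$, the functors $j^*$ and $i_v^*$ give isomorphisms
\begin{align*}
\Ext^r_U(j_*\hat T,j_*\Gm)&\simeq\Ext^r_{G_K}(\hat T,\bar K^*)=H^r(K,T),\\
\Ext^r_U(j_*\hat T,i_{v*}\Z)&\simeq\Ext^r_{\hat\Z}(\hat T^{I_v},\Z)=\Ext^r_{\Gamma_w}(\hat T^{I_w},\Z).
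\end{align*}
Both hold by adjunction, since $R^1j_*\Gm=0$ by (i) and Hilbert's Theorem 90, and since $i_{v*}$ is exact. The inverse of the first is induced by $j_*$. Using (iii), we obtain the exact sequence
\begin{multline*}
T(K)\xrightarrow{\Theta^0}\bigoplus_{v\notin S}\Hom_{\Gamma_w}(\hat T^{I_w},\Z)
\to\Ext^1_U(j_*\hat T,\Gm)\\
\to H^1(K,T)\xrightarrow{\Theta^1}\bigoplus_{v\notin S}\Ext^1_{\Gamma_w}(\hat T^{I_w},\Z).
\end{multline*}

By (i), the $v$-component of $\Theta^r(\xi)$ is obtained from $\xi\in\Ext^r_{G_K}(\hat T,\bar K^*)$ by taking $I_v$-invariants and applying $v$. We claim that it equals $\theta_v^r(\xi_v)$. For $r=0$ this is the definition. For $r=1$, represent $\xi$ by an extension of $G$-modules $0\to L^*\to B\to\hat T\to0$. The sequence
\begin{equation}\label{invariants}
0\to(L^{I_w})^*\to B^{I_w}\to\hat T^{I_w}\to0
\end{equation}
is exact by Hilbert's Theorem 90. It maps to the inertia invariants of the push-outs of $B$ along $L^*\subset\bar K^*$ and along $L^*\subset L_w^*$. Both maps are the identity on the right and preserve $v$ on the left. So the two classes being compared both equal the push-out of \eqref{invariants} along $v$, which proves the claim.

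Proposition \ref{local}(2) now gives $\ker\Theta^1=\Sel(T)$, and \eqref{ext} follows.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition \ref{local}(1), the maps $\theta_v^0$ embed $\bigoplus_{v\notin S}T(K_v)/T_v^c$ in the second term of \eqref{ext}, as a subgroup of index $\prod_{v\notin S}[\cok\theta_v^0]$. By \eqref{class}, the image of $T(K)$ has index $h_{T,S}$ in this subgroup. Hence $\Ext^1_U(j_*\hat T,\Gm)$ is finite, and
\[
[\Ext^1_U(j_*\hat T,\Gm)]=h_{T,S}\,[\Sel(T)]\prod_{v\notin S}[\cok\theta_v^0].
\]
Lemma \ref{selmer} and the isomorphism $\Sel(\hat T)\simeq\ker\Psi^1$ give
\[
[\Sel(T)]\,[H^1(K,\hat T)]=[\ker\Psi^1]\,[\Sha^1(T)]\prod_{v\in S}[H^1(K_v,T)]\prod_{v\notin S}[W_v^\perp].
\]
Eliminate $[\Sel(T)]$ between these two equations. Each $v\notin S$ then contributes the factor $[\cok\theta_v^0]\,[W_v^\perp]$, which equals $[H^0(\hat\Z,H^1(I_v,\hat T))]$ by Proposition \ref{local}(3). The result is \eqref{main}.
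\end{proof}

\begin{rmk}
The proof applies without change when $K$ is a global function field, $\bar K$ is its separable closure, and $S$ is finite and nonempty. The finiteness of $h_{T,S}$ in that case is contained in \cite[\S1.3]{Con12}.
\end{rmk}

\end{document}
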